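\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\O}{\operatorname{O}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\ud}{\mathrm{d}}

\begin{document}

\title[Fine scales of decay of individual orbits]{Fine scales of decay of individual orbits\\ of operator semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine what a resolvent bound implies for a single orbit of a bounded semigroup on a Hilbert space. Under arbitrary resolvent growth at infinity, each classical orbit is dominated at all times by an orbit of one diagonal semigroup obeying the same bound. In the scales of Batty, Chill and Tomilov this turns the uniform rate of decay into a square function estimate, which describes the possible orbits exactly. For contraction semigroups we obtain an inequality allowing any boundary spectrum, under a sharp non-quasianalyticity condition. For general bounded semigroups with a singularity at zero, the square function can grow like any power of $\log\log t$ below the first, and it never grows faster than $\log\log t$.
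\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background, motivation and sample results}

Consider the Cauchy problem
\[
\dot u(t)+Au(t)=0,\quad t\ge0,\qquad u(0)=u_0,
\]
where $-A$ generates a bounded $C_0$-semigroup $(T(t))_{t\ge0}$ on a Hilbert space $X$. If $A$ is invertible, its classical solutions are the orbits $T(\cdot)A^{-1}x$ with $x\in X$. A guiding example is the damped wave equation. There $\|u(t)\|^2$ is the energy, and its decay usually has to be read off from the size of $(is+A)^{-1}$ for real $s$.

Batty and Duyckaerts \cite{BD} proved upper and lower bounds for $\|T(t)A^{-1}\|$ which hold on all Banach spaces and are separated by a logarithm. On Hilbert spaces, Borichev and Tomilov \cite{BT} closed this gap for polynomial resolvent growth. Batty, Chill and Tomilov then passed to finer scales. In \cite[Theorem 1.3]{BCT} they proved the following statement for $\beta\le0$, and obtained the rate with an extra factor $(\log t)^\varepsilon$ for $\beta>0$. Rozendaal, Seifert and Stahn \cite{RSS} removed that factor, and in fact treated all resolvent bounds of positive increase.

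\begin{theorem}\label{known}
Let $-A$ generate a bounded $C_0$-semigroup $(T(t))_{t\ge0}$ on a Hilbert space, with $\sigma(A)\cap i\R=\emptyset$. Let $\alpha>0$, $\beta\in\R$ and $v(t)=t^{1/\alpha}(\log t)^{-\beta/\alpha}$. Then
\begin{equation}\label{reslog}
\|(is+A)^{-1}\|=\O\big(|s|^\alpha(\log|s|)^\beta\big),\qquad |s|\to\infty,
\end{equation}
if and only if $v(t)\|T(t)A^{-1}\|=\O(1)$ as $t\to\infty$.
\end{theorem}

In the operator norm, the worst initial value is chosen afresh at each time. A solution has only one initial value, and less is known about its behaviour. For $\beta=0$ it was shown in \cite{BT} that $v(t)\|T(t)A^{-1}x\|\to0$ for each $x$. The $L^p$-rates of \cite{BBT} apply to functions already known to lie in $L^p$. Integrability of orbits implies polynomial decay \cite{Wa,PSV}, but the converse in \cite{Wa} loses an $\varepsilon$ of regularity, and the endpoint is left open there.

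Our first result strengthens the conclusion of Theorem \ref{known} under the same hypotheses, and shows that no further strengthening is possible for any semigroup having that exact rate. It is new also for $\beta=0$. A version for all doubling rates is given in Theorem \ref{doubling}.

\begin{theorem}\label{fine}
Let $A$ and $v$ be as in Theorem \ref{known}.
\begin{enumerate}[\rm(a)]
\item The bound \eqref{reslog} holds if and only if
\begin{equation}\label{sqlog}
\int_2^\infty\big(v(t)\,\|T(t)A^{-1}x\|\big)^2\,\frac{\ud t}{t}<\infty\qquad\text{for every }x\in X.
\end{equation}
\item Suppose that $\|T(t)A^{-1}\|\asymp1/v(t)$ as $t\to\infty$, and let $g:\R_+\to\R_+$ be decreasing. There exists $x\in X$ with $\|T(t)A^{-1}x\|\ge g(t)$ for all $t\ge0$ if and only if $\int_2^\infty(v(t)g(t))^2\,\ud t/t<\infty$.
\end{enumerate}
\end{theorem}

For instance, if $\|T(t)A^{-1}\|\asymp t^{-1/\alpha}$, then some classical solution eventually stays above $t^{-1/\alpha}(\log t)^{-\kappa}$ precisely when $\kappa>1/2$. We also settle the endpoint question of \cite{Wa} on Hilbert spaces (Corollary \ref{datko}).

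Behind Theorem \ref{fine}(a) is a comparison principle which needs no regularity of the resolvent bound. Given an increasing function $M:\R_+\to[1,\infty)$, let $\Lambda$ be the diagonal operator on $\ell^2(\N)$ with eigenvalues
\[
\lambda_n=\frac1{M(n)}+i(n+1),\qquad n\ge1.
\]
Then $\|(is+\Lambda)^{-1}\|\le M(|s|)$, because $|is+\lambda_n|\ge1$ for $|s|\le n$, and $|is+\lambda_n|\ge1/M(n)$ for all $s$. This one example contains the slowest orbits of all semigroups with that bound.

\begin{theorem}\label{dominate}
Let $-A$ generate a bounded $C_0$-semigroup $(T(t))_{t\ge0}$ on a Hilbert space $X$. Suppose that $\sigma(A)\cap i\R=\emptyset$ and $\|(is+A)^{-1}\|\le M(|s|)$ for $s\in\R$, and let $\gamma>0$. There is a constant $C$ such that for every $x\in X$ one can find $y\in\ell^2(\N)$ with $\|y\|\le C\|x\|$ and
\[
\|T(t)A^{-\gamma}x\|\le\|e^{-t\Lambda}\Lambda^{-\gamma}y\|\qquad\text{for all }t\ge0.
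\]
\end{theorem}

The point is that $y$ does not depend on $t$, and that time is not rescaled. Taking the supremum over $x$ discards the first feature, and leaves the rate which was computed for normal semigroups in \cite{RSS}. Theorem \ref{main} is a more precise statement. It uses the actual resolvent norms instead of a monotone bound, and it covers data of Gevrey regularity.

Part (b) of Theorem \ref{fine} also has a form valid for every rate of decay. Put $N(t)=\sup_{u\ge t}\|T(u)A^{-1}\|$.

\begin{theorem}\label{profiles}
Let $-A$ generate a bounded $C_0$-semigroup $(T(t))_{t\ge0}$ on a Hilbert space $X$, with $\sigma(A)\cap i\R=\emptyset$ and $T(t)\ne0$ for all $t$.
\begin{enumerate}[\rm(a)]
\item For every $\kappa>1$ there is a constant $C$ such that
\[
\int_0^\infty\|T(\kappa t)A^{-1}x\|^2\,\ud\big(N(t)^{-2}\big)\le C\|x\|^2,\qquad x\in X.
\]
If $\inf_tN(2t)/N(t)>0$, one may take $\kappa=1$.
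\item If $g:\R_+\to\R_+$ is decreasing and $\int_0^\infty g^2\,\ud(N^{-2})<\infty$, then there exists $x\in X$ with $\|T(t)A^{-1}x\|\ge g(t)$ for all $t\ge0$.
\end{enumerate}
\end{theorem}

The example $A=I$ shows that $\kappa=1$ is not allowed in general.

It is natural to ask for a single inequality covering all singularities on the imaginary axis, including those at zero which are studied in \cite{BCT}. Put
\[
d(s)=\|(is+A)^{-1}\|^{-1},\qquad\text{with $d(s)=0$ if $-is\in\sigma(A)$}.
\]
For a contraction semigroup, each $x$ has a \emph{spectral measure} $\mu_x$, the positive measure on $\R$ with $\langle T(t)x,x\rangle=\int e^{ist}\,\ud\mu_x(s)$ for $t\ge0$. The ideal statement would be $\|T(t)x\|^2\le C\int e^{-ct\,d(s)}\,\ud\mu_x(s)$. This is false for every $c>0$, but it fails only narrowly.

\begin{theorem}\label{contr}
Let $\omega:\R_+\to\R_+$ be continuous and increasing, with $u\mapsto\omega(e^u)$ convex. The following are equivalent.
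\begin{enumerate}[\rm(i)]
\item $\int_1^\infty\omega(r)r^{-2}\,\ud r<\infty$.
\item For every contraction semigroup on a Hilbert space $X$ there is a constant $C$ such that
\begin{equation}\label{contrineq}
\|T(t)x\|^2\le C\int_\R e^{-\omega(t\,d(s))}\,\ud\mu_x(s),\qquad x\in X,\ t>0.
\end{equation}
\end{enumerate}
\end{theorem}

As a consequence, contraction semigroups satisfy the analogue of \eqref{sqlog} for any set of singularities (Corollary \ref{contrsq}). General bounded semigroups do not. For polynomial growth at zero, the corresponding integral up to time $\tau$ is $\O(\log\log\tau)$, and it can exceed $(\log\log\tau)^\theta$ for any given $\theta<1$ (Theorem \ref{zero}). Thus the singularities at zero and at infinity, which lead to parallel results for operator norms, behave differently for individual orbits.

\subsection{Strategy}

We take the Fourier transform of a short initial piece of the orbit. By Plancherel's theorem, its sizes near the integer frequencies form a square summable sequence. That sequence takes the place of a spectral measure. We insert this transform into the Laplace inversion formula, and move the contour to a staircase whose $j$th step lies at distance $1/t$ from the edge of the region given by the Neumann series. A local $L^2$-estimate for the resolvent shows that each step contributes the expected exponential, with no polynomial loss.

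Several ingredients are borrowed. Splitting orbits by frequency and applying Plancherel's theorem is the method of \cite{BCT,RSS}. The inequality \eqref{wei} is a localised form of the device by which Wei \cite{Wei} and Helffer and Sj\"ostrand \cite{HS} reach the exact exponent in the Gearhart--Pr\"uss theorem. That a delay in time can compensate for the absence of a bounded $H^\infty$-calculus is known from \cite{Zw,HR}. Plank theorems were applied to orbits by M\"uller and Vr\v sovsk\'y \cite{MV}. The inequality \eqref{contrineq} is in the spirit of Baranov's Bernstein inequalities for model spaces \cite{Bar}. The example in Section \ref{s.zero} uses Schauder multipliers, as in \cite{BC}.

\subsection{Notation and conventions}

Throughout, $X\ne\{0\}$ is a complex Hilbert space, $-A$ generates a bounded $C_0$-semigroup $(T(t))_{t\ge0}$ on $X$, and $K=\sup_t\|T(t)\|$. We write $R(z)=(z+A)^{-1}$. The Neumann series gives
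\begin{equation}\label{neumann}
\|R(z)\|\le\frac1{d(s)-|z-is|},\qquad|z-is|<d(s),
\end{equation}
and hence $|d(s)-d(r)|\le|s-r|$. Plancherel's theorem gives
\begin{equation}\label{planch}
\int_\R\|R(a+is)x\|^2\,\ud s\le\frac{\pi K^2}a\|x\|^2,\qquad a>0.
\end{equation}
The adjoint semigroup is strongly continuous and has the same bound $K$.

A hat denotes the Laplace transform. Let $\cA$ be the algebra of functions $f=\hat\nu$, where $\nu$ is a finite complex measure on $\R_+=[0,\infty)$, and put $f(A)x=\int T(u)x\,\ud\nu(u)$. Monotonicity is meant in the weak sense, $a_-=\max(-a,0)$, and $f\asymp g$ means that $f/g$ is bounded above and away from zero. Positive constants $C,c$ may vary from line to line. They never depend on the vectors, times or frequencies involved.

\section{Preliminaries on localisation in frequency}

\subsection{Windows}

A \emph{window} is a function $\chi\in C^\infty(\R)$ with $\chi\ge0$, $\int\chi=1$ and support in $[0,1/6]$. An increasing function $\Omega:\R_+\to\R_+$ is \emph{non-quasianalytic} if $\int_1^\infty\Omega(r)r^{-2}\,\ud r<\infty$. The next lemma is classical \cite{In}. We include the proof since we need complex arguments.

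\begin{lemma}\label{ingham}
If $\Omega$ is non-quasianalytic, there is a window $\chi$ such that
\[
|\hat\chi(z)|\le C\exp\big(\tfrac16(\Re z)_--\Omega(|z|)\big),\qquad z\in\C.
\]
\end{lemma}

\begin{proof}
We may assume that $\Omega(r)\ge\sqrt r$. Let $r_n=\inf\{r:\Omega(r)\ge n\}$ for $n\ge1$. Then $r_n\to\infty$, and at most $\Omega(r)$ of these numbers are less than $r$. So $\sum_{n\ge m}1/r_n\le\int_{r_m}^\infty\Omega(r)r^{-2}\,\ud r$. Choose $m$ so that the numbers $a_n=2e/r_n$ satisfy $\sum_{n\ge m}a_n\le1/6$.

The convolution of the uniform distributions on $[0,a_n]$, $n\ge m$, is a probability measure on $[0,1/6]$ with Laplace transform $\prod_{n\ge m}(1-e^{-a_nz})/(a_nz)$. The $n$th factor has modulus at most $e^{a_n(\Re z)_-}\min\{1,2/(a_n|z|)\}$, and the minimum is at most $1/e$ when $m\le n\le\Omega(|z|)$. This gives the estimate with $C=e^m$. The decay on $i\R$ shows that the measure has a smooth density.
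\end{proof}

\subsection{Local seminorms}

Given a window $\chi$, define the entire function
\[
V(z)=\int_0^\infty e^{-zu}\chi(u)T(u)\,\ud u .
\]
For $j\in\Z$ let $D_j=\{z:|z-ij|\le2\}$. For $x\in X$ and a bounded operator $B$, put
\[
p_j(x)=\max_{D_j}\|V(z)x\|,\quad p_j^*(x)=\max_{D_j}\|V(z)^*x\|,\quad q_j(B)=\max_{D_j}\|V(z)B\|.
\]
Note that $q_j(B)\le e^{1/3}K\|B\|$.

\begin{lemma}\label{bessel}
One has $\sum_jp_j(x)^2+\sum_jp_j^*(x)^2\le C\|x\|^2$, where $C$ depends only on $K$ and $\chi$.
\end{lemma}

\begin{proof}
By subharmonicity, $\pi p_j(x)^2$ is at most the area integral of $\|V(z)x\|^2$ over the disc $|z-ij|\le3$. These discs have bounded overlap and lie in the strip $|\Re z|\le3$. For $|a|\le3$,
\[
\int_\R\|V(a+is)x\|^2\,\ud s=2\pi\int_0^{1/6}e^{-2au}\chi(u)^2\|T(u)x\|^2\,\ud u\le C\|x\|^2.
\]
This bounds the first sum. The second is the corresponding sum for the adjoint semigroup.
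\end{proof}

We call $\varphi:\R\to(0,\infty)$ \emph{moderate} if $\varphi(s)\le\varphi(r)e^{\Omega(|s-r|)}$ for all $r,s$ and some non-quasianalytic $\Omega$. We say that $f\in\cA$ is \emph{controlled by} $\varphi$ if $F(s)=f(-is)$ is a $C^1$-function with $|F|+|F'|\le\varphi$.

\begin{example}\label{symbols}
For $\gamma>0$, the function $(1+\lambda)^{-\gamma}$ is controlled by the moderate function $(1+\gamma)2^{\gamma/2}(1+|s|)^{-\gamma}$. For $0<\theta<1$, the function $\exp(-(1+\lambda)^\theta)$ is controlled by the moderate function $2\exp(-\cos(\pi\theta/2)|s|^\theta)$.
\end{example}

\begin{lemma}\label{symbol}
If $f\in\cA$ is controlled by a moderate function $\varphi$, there is a window for which $q_j(f(A))\le C\varphi(j)$ for all $j\in\Z$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{ingham} to $\Omega(r+3)+\log(1+r)$. Together with Cauchy's estimate on circles of radius $1$, this gives
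\[
|\hat\chi(z-is)|+|\hat\chi'(z-is)|\le\frac{Ce^{-\Omega(|s-j|)}}{1+|s-j|},\qquad z\in D_j,\ s\in\R.
\]
Let $f=\hat\nu$ and $z\in D_j$. Then $V(z)f(A)=\int k(u)T(u)\,\ud u$ with $k=(e^{-z\,\cdot}\chi)*\nu$. The function $h(s)=\hat k(-is)=\hat\chi(z-is)f(-is)$ satisfies $|h(s)|+|h'(s)|\le C\varphi(j)/(1+|s-j|)$. By the Cauchy--Schwarz inequality and Plancherel's theorem,
\[
\|V(z)f(A)\|\le K\|k\|_{L^1}\le C\big(\|h\|_{L^2}+\|h'\|_{L^2}\big)\le C\varphi(j).\qedhere
\]
\end{proof}

\section{Estimates for individual orbits}

No assumption on $\sigma(A)$ is made in this section. Put $J_j=[j-\frac12,j+\frac12]$ and
\[
\delta_j=\min\Big\{1,\ \min_{|s-j|\le1}d(s)\Big\},\qquad j\in\Z.
\]

\subsection{A local resolvent estimate}

The following lemma is a counterpart of \eqref{planch} in the left half-plane. Using \eqref{neumann} alone would give the square of $(\delta_j-a)^{-1}$.

\begin{lemma}\label{local}
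There is an absolute constant $C$ such that, for $0\le a<\delta_j$,
\[
\int_{J_j}\|R(is-a)x\|^2\,\ud s\le\frac{CK^2}{\delta_j-a}\|x\|^2,\qquad x\in X.
\]
\end{lemma}

\begin{proof}
Write $\delta=\delta_j$, and fix $r\in J_j$ and $y\in X$. Choose a smooth function $0\le\phi\le1$ which equals $1$ for $|s-r|\le\delta/4$, vanishes for $|s-r|\ge\delta/2$, and satisfies $|\phi^{(k)}|\le C\delta^{-k}$ for $k=1,2$. On its support $d(s)\ge\delta$. Put $F(z)=\langle R(z)y,y\rangle$ and
\[
H(b)=\int_\R\phi(s)F(is-b)\,\ud s,\qquad0\le b\le a.
\]
Since $F$ is holomorphic, integration by parts and \eqref{neumann} give
\[
|H^{(k)}(b)|=\Big|\int_\R\phi^{(k)}(s)F(is-b)\,\ud s\Big|\le\frac{C\delta^{1-k}}{\delta-b}\|y\|^2,\qquad k=0,1,2.
\]
Taylor's formula and the inequality $a-b\le\delta-b$ then yield
\[
|H(a)|\le|H(0)|+a|H'(0)|+\int_0^a(a-b)|H''(b)|\,\ud b\le C\|y\|^2.
\]

For $s$ in the support of $\phi$, the vector $w=R(is-a)y$ satisfies $(is+A)w=y+aw$. So $\delta\|w\|\le\|y+aw\|$, that is,
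\begin{equation}\label{wei}
(\delta^2-a^2)\|R(is-a)y\|^2\le\|y\|^2+2a\Re F(is-a).
\end{equation}
Integrated against $\phi$, the right-hand side is at most $C\delta\|y\|^2$. As $\delta^2-a^2\ge\delta(\delta-a)$, we obtain
\[
\int_{|s-r|\le\delta/4}\|R(is-a)y\|^2\,\ud s\le\frac C{\delta-a}\|y\|^2.
\]

Now take $y=R(\delta+ir)x$. The resolvent identity gives $\|R(is-a)x\|\le\|y\|+3\delta\|R(is-a)y\|$ for $|s-r|\le\delta/4$. Hence
\[
\int_{|s-r|\le\delta/4}\|R(is-a)x\|^2\,\ud s\le\frac{C\delta^2}{\delta-a}\|R(\delta+ir)x\|^2.
\]
Integrate over $r\in J_j$. The left-hand side becomes at least $\delta/4$ times the integral in the statement. By \eqref{planch}, the right-hand side becomes at most $CK^2\delta(\delta-a)^{-1}\|x\|^2$.
\end{proof}

\subsection{Passing from the resolvent to orbits}

\begin{theorem}\label{main}
Let $\chi$ be a window, and let $B$ be a bounded operator commuting with the semigroup. Then
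\[
\|T(t)Bx\|^2\le C\sum_{j\in\Z}e^{-2t\delta_j}\,q_j(B)^2\,p_j(x)^2,\qquad x\in X,\ t\ge1,
\]
where $C$ depends only on $K$ and $\chi$.
\end{theorem}

\begin{proof}
Fix $t\ge1$ and $x,y\in X$. Let $k=\iota*\chi*\chi*\chi$, where $\iota(u)=\max(u,0)$. Then $k(t)=t-3\int u\chi(u)\,\ud u\ge t/2$. The Laplace transform of the continuous function $u\mapsto k(u)\langle T(u)Bx,y\rangle$ is
\[
G(z)=\big\langle R(z)V(z)^2Bx,\ R(z)^*V(z)^*y\big\rangle .
\]
This is holomorphic wherever $R(z)$ exists, and it is integrable on the line $\Re z=1/t$ by \eqref{planch}. Therefore
\begin{equation}\label{inversion}
k(t)\langle T(t)Bx,y\rangle=\frac1{2\pi i}\int_{\Re z=1/t}e^{tz}G(z)\,\ud z.
\end{equation}
Put $m_j=q_j(B)p_j(x)p_j^*(y)$. On $D_j$ we have $\|V(z)^2Bx\|\le q_j(B)p_j(x)$, and hence $|G(z)|\le\|R(z)\|^2m_j$.

Let $a_j=\delta_j-1/t$ if $\delta_j\ge2/t$, and $a_j=-1/t$ otherwise. In both cases $|a_j|\le1$ and $e^{-ta_j}\le e^3e^{-t\delta_j}$. In the first case, \eqref{neumann} shows that $\|R(z)\|\le t$ on the rectangle
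\[
Q_j=\{is-b: s\in J_j,\ -1/t\le b\le a_j\}.
\]
Apply Cauchy's theorem to these rectangles for $|j|\le n$. The part of the line in \eqref{inversion} between the heights $\pm(n+\frac12)$ is then replaced by a staircase. It consists of the vertical segments $L_j=\{is-a_j:s\in J_j\}$, the horizontal segments joining them, and two horizontal end segments.

\emph{Vertical segments.} For every $w\in X$,
\begin{equation}\label{vertical}
\int_{L_j}\big(\|R(z)w\|^2+\|R(z)^*w\|^2\big)\,|\ud z|\le Ct\|w\|^2.
\end{equation}
This is Lemma \ref{local} in the first case and \eqref{planch} in the second, applied to the semigroup and to its adjoint. By Cauchy's estimates on $D_j$,
\[
V(z)^2Bx=\sum_{l\ge0}(z-ij)^lg_l,\qquad V(z)^*y=\sum_{l\ge0}\overline{(z-ij)}^{\,l}h_l,
\]
with $\|g_l\|\le2^{-l}q_j(B)p_j(x)$ and $\|h_l\|\le2^{-l}p_j^*(y)$. On $L_j$ we have $|z-ij|\le\sqrt5/2<2$. So we may apply \eqref{vertical} term by term and sum two geometric series. With the Cauchy--Schwarz inequality this gives
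\[
\int_{L_j}|e^{tz}G(z)|\,|\ud z|\le Ct\,e^{-ta_j}m_j.
\]

\emph{Horizontal segments.} Suppose that $|j-j'|=1$ and $a_j<a_{j'}$. The segment joining $L_j$ to $L_{j'}$ lies in $Q_{j'}$, where $\|R(z)\|\le t$, and it also lies in $D_j$. Its contribution is therefore at most
\[
t^2m_j\int_{a_j}^\infty e^{-tb}\,\ud b=t\,e^{-ta_j}m_j.
\]
Each index $j$ is used at most twice. In the same way, the end segments contribute at most $et(m_n+m_{-n})$, which tends to $0$ as $n\to\infty$ by Lemma \ref{bessel}.

Letting $n\to\infty$ and dividing by $k(t)$, we find that
\[
|\langle T(t)Bx,y\rangle|\le C\sum_je^{-t\delta_j}q_j(B)p_j(x)p_j^*(y).
\]
The Cauchy--Schwarz inequality and Lemma \ref{bessel} for $y$ complete the proof.
\end{proof}

\begin{corollary}\label{weights}
Let $f\in\cA$ be controlled by a moderate function $\varphi$. There is a constant $C$ with the following properties.
\begin{enumerate}[\rm(a)]
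\item For every $x\in X$ there are $c_j\ge0$ with $\sum_jc_j^2\le C\|x\|^2$ and
\[
\|T(t)f(A)x\|^2\le\sum_{j\in\Z}c_j^2\,\varphi(j)^2e^{-2t\delta_j},\qquad t\ge0.
\]
\item For every positive Borel measure $w$ on $\R_+$ and every $x\in X$,
\[
\int\|T(t)f(A)x\|^2\,\ud w(t)\le C\|x\|^2\sup_{s\in\R}\ \varphi(s)^2\!\int e^{-2t\min\{1,d(s)\}}\,\ud w(t).
\]
\end{enumerate}
\end{corollary}

\begin{proof}
For $t\ge1$, part (a) holds with $c_j=Cp_j(x)$, by Theorem \ref{main} and Lemmas \ref{bessel} and \ref{symbol}. Adding a multiple of $\|x\|$ to $c_0$ takes care of $t\le1$. For (b), integrate (a). Here $\delta_j=\min\{1,d(s_j)\}$ for some $s_j$ with $|s_j-j|\le1$, and $\varphi(j)\le e^{\Omega(1)}\varphi(s_j)$.
\end{proof}

\section{Singularity at infinity}

In this section $\sigma(A)\cap i\R=\emptyset$. For $\gamma>0$, the operators $A^\gamma$ and $(I+A)^\gamma$ have the same domain. Hence $A^{-\gamma}=(I+A)^{-\gamma}S$ for a bounded operator $S$. By Example \ref{symbols}, Corollary \ref{weights} therefore holds with $A^{-\gamma}$ in place of $f(A)$ and with $\varphi(s)=(1+|s|)^{-\gamma}$.

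\subsection{Arbitrary resolvent growth}

\begin{proof}[Proof of Theorem \ref{dominate}]
We have $\delta_j\ge1/M(|j|+1)$. Take $(c_j)$ from Corollary \ref{weights}(a), and put $y_n=3^\gamma(c_{n-1}^2+c_{1-n}^2)^{1/2}$ for $n\ge1$. Then $\|y\|\le C\|x\|$. Since $|\lambda_n|\le3n$,
\[
\|T(t)A^{-\gamma}x\|^2\le\sum_{n\ge1}y_n^2(3n)^{-2\gamma}e^{-2t/M(n)}\le\|e^{-t\Lambda}\Lambda^{-\gamma}y\|^2.\qedhere
\]
\end{proof}

\subsection{Doubling rates}

A \emph{doubling rate} is a continuous, increasing, unbounded function $v:\R_+\to[1,\infty)$ with $v(2t)\le Dv(t)$ for some constant $D$. For such a function and all $\tau>0$,
\begin{equation}\label{doub}
\int_0^\infty e^{-\sqrt{t/\tau}}\,\ud\big(v(t)^2\big)\le v(\tau)^2+\sum_{k\ge0}e^{-2^{k/2}}v(2^{k+1}\tau)^2\le Cv(\tau)^2.
\end{equation}

The equivalence of (i) and (ii) below is essentially that of \cite{BD,RSS}. The new statement is (iii).

\begin{theorem}\label{doubling}
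Let $v$ be a doubling rate and let $\gamma>0$. The following are equivalent.
\begin{enumerate}[\rm(i)]
\item $v(\|(is+A)^{-1}\|)=\O(|s|^\gamma)$ as $|s|\to\infty$.
\item $\|T(t)A^{-\gamma}\|=\O(1/v(t))$ as $t\to\infty$.
\item $\int_0^\infty\|T(t)A^{-\gamma}x\|^2\,\ud(v(t)^2)<\infty$ for every $x\in X$.
\end{enumerate}
In that case the integral in {\rm(iii)} is at most $C\|x\|^2$.
\end{theorem}

\begin{proof}
Assume (i), and apply Corollary \ref{weights}(b) with $\ud w=\ud(v^2)$. Put $\tau=\max\{1,\|R(is)\|\}$. Since $e^{-2u}\le e^{1-\sqrt u}$, the inner integral is at most $Cv(\tau)^2\le C(1+|s|)^{2\gamma}$, by \eqref{doub}. This gives (iii), with the bound $C\|x\|^2$.

Assume (iii). By the closed graph theorem the integral is at most $C\|x\|^2$. As $\|T(t)y\|\le K\|T(u)y\|$ for $u\le t$, we get $(v(t)^2-v(0)^2)\|T(t)A^{-\gamma}x\|^2\le C\|x\|^2$. This is (ii).

Assume (ii). By \cite[Lemma 4.2]{BCT}, $\|T(t)A^{-1}\|^\gamma\le C\|T(ct)A^{-\gamma}\|$ for $t>0$, and so $\|T(t)A^{-1}\|^\gamma\le C/v(t)$. To prove (i) we need only consider $s$ with $d(s)\le1$. Choose a unit vector $y\in\dom(A)$ with $\|(is+A)y\|\le2d(s)$, and put $t=1/(4Kd(s))$. Then
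\[
\|e^{-ist}T(t)y-y\|=\Big\|\int_0^te^{-isu}T(u)(is+A)y\,\ud u\Big\|\le\frac12 .
\]
Hence $\frac12\le\|T(t)y\|\le\|T(t)A^{-1}\|(|s|+2)$. It follows that $v(\|R(is)\|)=v(4Kt)\le Cv(t)\le C(|s|+2)^\gamma$.
\end{proof}

Suppose that $\|T(t)A^{-1}\|=\O(t^{-1/\alpha})$. Wakaiki \cite{Wa} observed that the orbits starting in $\dom(A^{\alpha/p+\varepsilon})$ lie in $L^p$ for each $\varepsilon>0$. He asked whether one may take $\varepsilon=0$, and proved this for multiplication semigroups on $L^q$ with $q\le p$. On Hilbert spaces the answer is as follows.

\begin{corollary}\label{datko}
Let $\alpha>0$ and $2\le p<\infty$. If $\|T(t)A^{-1}\|=\O(t^{-1/\alpha})$ as $t\to\infty$, then
\[
\int_0^\infty\|T(t)A^{-\alpha/p}x\|^p\,\ud t\le C\|x\|^p,\qquad x\in X.
\]
This implication is false for $1\le p<2$.
\end{corollary}

\begin{proof}
By Theorem \ref{doubling}, $\|R(is)\|=\O(|s|^\alpha)$. Apply that theorem again, with $v(t)=(1+t)^{1/p}$ and $\gamma=\alpha/p$. The function $v(t)\|T(t)A^{-\gamma}x\|$ has norm at most $C\|x\|$ in both $L^2$ and $L^\infty$ of the measure $\ud t/(1+t)$. The same then holds in $L^p$, which is the claim.

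Now let $A$ be diagonal on $\ell^2(\N)$, with eigenvalues $2^{-k\alpha}+i2^k$. The hypothesis holds, and $\|T(t)A^{-\alpha/p}x\|\ge c2^{-k\alpha/p}|x_k|$ for $2^{(k-1)\alpha}\le t\le2^{k\alpha}$. So the integral is at least $c\sum_k|x_k|^p$, which can be infinite if $p<2$.
\end{proof}

\subsection{Description of the possible orbits}

The function $N$ of Theorem \ref{profiles} is decreasing and Lipschitz continuous, and it tends to $0$ by \cite{BD}. Moreover $\|T(t)A^{-1}\|\le N(t)\le K\|T(t)A^{-1}\|$.

We shall use Ball's complex plank theorem \cite{Ball}. It says that if $u_1,\dots,u_n$ are unit vectors in a complex Hilbert space, $b_k\ge0$ and $\sum b_k^2=1$, then some unit vector $x$ satisfies $|\langle x,u_k\rangle|\ge b_k$ for all $k$. By scaling and weak compactness it has the following consequence. If $(u_k)$ is a sequence of non-zero vectors and $\sum b_k^2/\|u_k\|^2<\infty$, there exists $x$ with $|\langle x,u_k\rangle|\ge b_k$ for all $k$.

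\begin{proof}[Proof of Theorem \ref{profiles}]
(a) The last assertion is Theorem \ref{doubling} with $v=N(0)/N$ and $\gamma=1$.

Let $\kappa=b+2\varepsilon$ with $b>1$ and $\varepsilon>0$. The integral over $[0,1/\varepsilon]$ is clearly at most $C\|x\|^2$, so let $t\ge1/\varepsilon$. Fix a window $\chi$ and put $y=A^{-1}x$. For $0\le u\le1$ we have $\|T(\kappa t)y\|\le K\|T((b+\varepsilon)t+u)y\|$. Averaging the square of this against $\chi(u)^2$ and using Plancherel's theorem, we get
\begin{equation}\label{avg}
\|T(\kappa t)y\|^2\le C\int_\R\|T((b+\varepsilon)t)V(is)y\|^2\,\ud s.
\end{equation}
Let $W$ be defined like $V$, with $\chi'$ in place of $\chi$. Integration by parts gives $(is+A)V(is)=W(is)$. The function
\[
h(s)=\|V(is)x\|+\|V(is)y\|+\|W(is)x\|+\|W(is)y\|
\]
satisfies $\int h^2\le C\|x\|^2$. For $\xi=V(is)y$ we have
\[
is\xi=W(is)y-V(is)x,\qquad A\xi=V(is)x,\qquad A^2\xi=W(is)x-isV(is)x.
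\]
With $r=1+|s|$ it follows that $\|\xi\|\le h(s)/r$, $\|A\xi\|\le h(s)$ and $\|A^2\xi\|\le rh(s)$. Consequently
\[
\|T((b+\varepsilon)t)\xi\|\le h(s)E_r(t),\qquad E_r(t):=\min\big\{K/r,\ N(bt),\ rN(bt)N(\varepsilon t)\big\}.
\]
By \eqref{avg}, it suffices to bound $\int_{1/\varepsilon}^\infty E_r^2\,\ud(N^{-2})$ uniformly for $r\ge1$.

Let $\tau$ be the least $t\ge1/\varepsilon$ with $N(t)\le1/r$. Either $\tau=1/\varepsilon$ or $N(\tau)=1/r$, so the integral up to $\tau$ is at most $K^2$. Put $n_m=N(b^m\tau)$ for $m\ge0$, and fix $l\in\N$ with $\varepsilon b^l\ge1$. Then
\[
\int_{b^m\tau}^{b^{m+1}\tau}N(bt)^2\,\ud\big(N(t)^{-2}\big)\le1-\frac{n_{m+1}^2}{n_m^2}.
\]
Thus the intervals $[b^m\tau,b^{m+1}\tau]$ with $m<l$ contribute at most $l$ altogether. On those with $m\ge l$ we have $N(\varepsilon t)\le n_{m-l}$, and they contribute at most
\[
r^2\sum_{m\ge l}n_{m-l}^2\Big(1-\frac{n_{m+1}^2}{n_m^2}\Big)\le r^2\sum_{m\ge l}\big(n_{m-l}^2-n_{m+1}^2\big)\le(l+1)r^2n_0^2\le l+1.
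\]

(b) Choose $0=t_0<t_1<\cdots$ with $N(t_k)=2^{-k}N(0)$. Then $t_k\to\infty$, since $N>0$. The integral of $g^2\,\ud(N^{-2})$ over $[t_{k-1},t_k]$ is at least $\frac34g(t_k)^2/N(t_k)^2$, so $\sum_kg(t_k)^2/N(t_k)^2<\infty$.

Let $S_k=T(t_{k+1})A^{-1}$. Then $\|S_k\|\ge N(t_k)/(2K)$, so there are unit vectors $y_k$ with $\|S_k^*y_k\|\ge N(t_k)/(4K)$. The plank theorem provides $x$ with $|\langle x,S_k^*y_k\rangle|\ge Kg(t_k)$ for all $k\ge0$. For $t_k\le t\le t_{k+1}$ we conclude that
\[
\|T(t)A^{-1}x\|\ge K^{-1}\|S_kx\|\ge g(t_k)\ge g(t).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{fine}]
After modification on a bounded interval, $v$ is a doubling rate, and $\ud(v^2)\asymp v^2\,\ud t/t$ for large $t$. Since $v$ is regularly varying with positive index and $v(s^\alpha(\log s)^\beta)\asymp s$, the bound \eqref{reslog} is equivalent to $v(\|R(is)\|)=\O(|s|)$. So (a) is the case $\gamma=1$ of Theorem \ref{doubling}.

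That theorem also gives the necessity in (b). For the sufficiency, note that $N\asymp1/v$, and hence
\[
\int_4^\infty g^2\,\ud(N^{-2})\le\sum_{k\ge2}\frac{g(2^k)^2}{N(2^{k+1})^2}\le C\int_2^\infty\big(v(t)g(t)\big)^2\,\frac{\ud t}t.
\]
Now apply Theorem \ref{profiles}(b).
\end{proof}

\section{Arbitrary singularities: contraction semigroups}

In this section $K=1$, and $\sigma(A)\cap i\R$ may be any closed set. By Sz.-Nagy's dilation theorem \cite[Chapter I]{SF}, $T(t)$ is for $t\ge0$ the compression to $X$ of a unitary group $\int e^{ist}\,\ud E(s)$. Then $\mu_x=\langle E(\cdot)x,x\rangle$, and $f(A)$ is the compression of $\int f(-is)\,\ud E(s)$. Thus
\begin{equation}\label{dilation}
\max\big\{\|f(A)x\|^2,\|f(A)^*x\|^2\big\}\le\int_\R|f(-is)|^2\,\ud\mu_x(s),\qquad f\in\cA.
\end{equation}

\subsection{Non-quasianalytic weights}

The case $f=1$ of the next result is the implication (i)$\Rightarrow$(ii) of Theorem \ref{contr}. Convexity is not needed here.

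\begin{theorem}\label{contrf}
Let $\omega$ be non-quasianalytic. There is a constant $C$, depending only on $\omega$, such that
\[
\|T(t)f(A)x\|^2\le C\int_\R|f(-is)|^2e^{-\omega(t\,d(s))}\,\ud\mu_x(s)
\]
for all contraction semigroups, all $f\in\cA$, $x\in X$ and $t>0$.
\end{theorem}

\begin{proof}
Replacing $A$ by $tA$ and $f$ by $f(\cdot/t)$, we may assume that $t=1$. Take $\chi$ from Lemma \ref{ingham} for $\Omega(r)=\omega(2r)+2\log(1+r)$. For $y\in X$ define non-negative functions $\Phi,\Psi$ by
\[
\Phi(s)^2=\int e^{-2\Omega(|s-r|)}|f(-ir)|^2\,\ud\mu_x(r),\qquad\Psi(s)^2=\int e^{-2\Omega(|s-r|)}\,\ud\mu_y(r).
\]
Both lie in $L^2(\R)$ and vanish at infinity, and $\|\Psi\|_{L^2}\le C\|y\|$. For $z=a+is$, \eqref{dilation} gives
\[
\|V(z)f(A)x\|\le Ce^{a_-/6}\Phi(s),\qquad\|V(z)^*y\|\le Ce^{a_-/6}\Psi(s).
\]

In the region $1-d(s)/2\le a\le1$ we have $\|R(z)\|\le2$. For $a\ge1/2$ this follows from contractivity. For $a<1/2$ we have $d(s)>1$ and $|a|\le d(s)/2$, so it follows from \eqref{neumann}. In this region the function $G(z)=\langle R(z)V(z)f(A)x,V(z)^*y\rangle$ therefore satisfies
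\[
|e^zG(z)|\le Ce^{a/2}\Phi(s)\Psi(s).
\]
Now $G$ is the Laplace transform of $k(u)\langle T(u)f(A)x,y\rangle$, where $k=\mathbf 1_{\R_+}*\chi*\chi$, and $k(1)=1$. The last estimate justifies inversion on the line $\Re z=1$. It also allows us to move the contour to the Lipschitz curve $z=1-d(s)/2+is$. We obtain
\[
|\langle T(1)f(A)x,y\rangle|\le C\int_\R e^{-d(s)/4}\Phi(s)\Psi(s)\,\ud s,
\]
and hence
\begin{equation}\label{double}
\|T(1)f(A)x\|^2\le C\int_\R|f(-ir)|^2\int_\R e^{-d(s)/2-2\Omega(|s-r|)}\,\ud s\,\ud\mu_x(r).
\end{equation}

Since $\omega(r)/r\le\int_r^\infty\omega(u)u^{-2}\,\ud u\to0$, we have $\omega(r)\le r/4+C$. For any $r$ and $s$, either $|s-r|\ge d(r)/2$ or $d(s)\ge d(r)/2$. In both cases $d(s)/2+\Omega(|s-r|)\ge\omega(d(r))-C$. As $e^{-\Omega}$ is integrable, the inner integral in \eqref{double} is at most $Ce^{-\omega(d(r))}$.
\end{proof}

\begin{corollary}\label{contrsq}
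Let $v$ be a doubling rate and let $f\in\cA$. Assume that $f(-is)=0$ whenever $d(s)=0$, and that $|f(-is)|\,v(\|(is+A)^{-1}\|)$ is bounded on the set where $d(s)>0$. Then
\[
\int_0^\infty\|T(t)f(A)x\|^2\,\ud\big(v(t)^2\big)\le C\|x\|^2,\qquad x\in X.
\]
\end{corollary}

\begin{proof}
Integrate Theorem \ref{contrf} with $\omega(r)=\sqrt r$, and apply \eqref{doub} with $\tau=1/d(s)$.
\end{proof}

For $f(\lambda)=\lambda(1+\lambda)^{-1}$ and $f(\lambda)=\lambda(1+\lambda)^{-2}$ this gives square function versions, for contraction semigroups, of the rates in \cite[Theorems 1.5 and 1.6]{BCT}.

\subsection{Quasianalytic weights}

We use a classical result on Bernstein's approximation problem, due to Izumi and Kawata and to Carleson; see \cite{Ca} and \cite[Chapter VI]{Ko}. Let $\omega$ be as in Theorem \ref{contr}, with $\int_1^\infty\omega(r)r^{-2}\,\ud r=\infty$. Then every bounded continuous function on $\R$ can be approximated by polynomials in the norm $\sup_se^{-\omega(|s|)}|g(s)|$.

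\begin{proof}[Proof of Theorem \ref{contr}, {\rm(ii)}$\Rightarrow${\rm(i)}]
Suppose that (ii) holds and (i) fails. Let $X$ be the closed span in $L^2(\R_+)$ of the unit vectors $e_k(u)=(2b_k)^{1/2}e^{-b_ku}$, where $b_k=100^k$ and $k\ge0$. Let $T(t)$ be the left shift, so that $T(t)e_k=e^{-b_kt}e_k$. Since $0\le\langle e_j,e_k\rangle\le2\cdot10^{-|j-k|}$, the off-diagonal entries in each row of the Gram matrix sum to at most $4/9$. Hence
\[
\tfrac12\sum|c_k|^2\le\Big\|\sum c_ke_k\Big\|^2\le\tfrac32\sum|c_k|^2,
\]
and it follows that $d(s)\ge|s|/2$. By Plancherel's theorem, $\ud\mu_x(s)=(2\pi)^{-1}|\hat x(is)|^2\,\ud s$.

Let $P$ be a polynomial of degree $n$. By partial fractions there is a vector $x=\sum_{k=0}^nc_ke_k$ with
\[
\hat x(z)=P(z)\prod_{k=0}^n(1+z/b_k)^{-1}.
\]
The residue at $-1$ shows that $\sqrt2\,|c_0|\ge|P(-1)|$. So $\|T(2)x\|^2\ge e^{-4}|P(-1)|^2/4$, while $|\hat x(is)|\le|P(is)|/|1+is|$. Take $P(z)=1-(1+z)Q(z)$, where $Q$ is any polynomial. Then \eqref{contrineq} at $t=2$ gives
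\begin{equation}\label{nodense}
1\le C\int_\R e^{-\omega(|s|)}\Big|\frac1{1+is}-Q(is)\Big|^2\,\ud s,
\end{equation}
with $C$ independent of $Q$.

By convexity, $\omega(r)/\log r$ has a limit as $r\to\infty$, and the limit is infinite because (i) fails. Hence $e^{-\omega/2}$ is integrable. The approximation theorem for $\omega/4$ now shows that the integral in \eqref{nodense} can be made arbitrarily small. This is a contradiction.
\end{proof}

\section{Singularity at zero: bounded semigroups}\label{s.zero}

Let $\alpha>1$ and $B=A(I+A)^{-1}$, and assume that
\begin{equation}\label{reszero}
\sigma(A)\cap i\R=\{0\},\qquad\|(is+A)^{-1}\|\le C(1+|s|^{-\alpha}),\quad s\ne0.
\end{equation}
Then $\|T(t)B\|\le Ct^{-1/\alpha}$ for $t>0$, by \cite[Theorem 7.6]{BCT}. Put
\[
S_x(\tau)=\int_1^\tau\big(t^{1/\alpha}\|T(t)Bx\|\big)^2\,\frac{\ud t}t.
\]
The norm estimate gives $S_x(\tau)=\O(\log\tau)$. For contraction semigroups, $S_x$ is bounded by Corollary \ref{contrsq}. The general case lies in between.

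\begin{theorem}\label{zero}
\begin{enumerate}[\rm(a)]
\item If \eqref{reszero} holds, then $S_x(\tau)\le C\|x\|^2\log\log\tau$ for all $x\in X$ and $\tau\ge3$.
\item For every $\theta\in(0,1)$ there are a bounded semigroup on a Hilbert space satisfying \eqref{reszero} and a vector $x$ such that $S_x(\tau)\ge(\log\log\tau)^\theta$ for all large $\tau$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Fix $a\in(1,\alpha)$. The interval $[2,\tau]$ is covered by $\O(\log\log\tau)$ of the intervals $[2^{a^k},2^{a^{k+1}}]$. It is therefore enough to show that $S_x(\tau^a)-S_x(\tau)\le C\|x\|^2$ for $\tau\ge2$.

Fix a window $\chi$, and put
\[
\xi(s)=\tau^{-1/2}\int_0^\infty e^{-isu}\chi(u/\tau)T(u)x\,\ud u.
\]
Define $\eta(s)$ in the same way, with $\chi'$ in place of $\chi$. Then $(is+A)\xi=\eta/\tau$, and $h=\|\xi\|+\|\eta\|$ satisfies $\int h^2\le C\|x\|^2$. As in \eqref{avg},
\[
\|T(t)Bx\|^2\le C\int_\R\|T(t/2)B\xi(s)\|^2\,\ud s,\qquad t\ge\tau.
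\]
So it suffices to prove, for $s\ne0$, that
\begin{equation}\label{goal}
\int_\tau^{\tau^a}t^{2/\alpha-1}\|T(t/2)B\xi(s)\|^2\,\ud t\le Ch(s)^2.
\end{equation}
Applying $(I+A)^{-1}=I-B$ to the equation for $\xi$ gives two identities,
\[
B\xi=(I+A)^{-1}(\eta/\tau-is\xi),\qquad is\xi=(is-1)B\xi+(I+A)^{-1}\eta/\tau.
\]
Put $r=\min\{1,|s|\}$. Since $B$ is bounded and $\|T(t/2)B^2\|\le\|T(t/4)B\|^2\le Ct^{-2/\alpha}$, these identities yield
\[
\|T(t/2)B\xi(s)\|\le Ch(s)\min\Big\{r+\frac1\tau,\ \frac{t^{-2/\alpha}}r+\frac{t^{-1/\alpha}}{r\tau}\Big\}.
\]
If $r\le\tau^{-a/\alpha}$, the first bound is at most $2\tau^{-a/\alpha}$, and \eqref{goal} follows. Otherwise $r>1/\tau$. We then use the first bound for $t\le r^{-\alpha}$ and the second for $t\ge r^{-\alpha}$. The integral in \eqref{goal} is at most $Ch(s)^2$ times
\[
r^2\int_0^{r^{-\alpha}}t^{2/\alpha-1}\,\ud t+r^{-2}\int_{r^{-\alpha}}^\infty t^{-2/\alpha-1}\,\ud t+\frac{a\log\tau}{(r\tau)^2}.
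\]
This is bounded, because $r\tau\ge\tau^{1-a/\alpha}$.

(b) Choose $\theta<\vartheta<\zeta<1$, and let $X=L^2((-\pi,\pi),|u|^\zeta\,\ud u)$. By Babenko's theorem (see \cite{HMW}), the functions $e^{imu}$, taken in the order $m=0,1,-1,2,-2,\dots$, form a Schauder basis $(e_k)_{k\ge1}$ of $X$. They all have the same norm. The function $x(u)=|u|^{-(1+\vartheta)/2}$ belongs to $X$, and its Fourier coefficients are asymptotic to a positive multiple of $|m|^{(\vartheta-1)/2}$. Writing $x=\sum x_ke_k$, we therefore have
\begin{equation}\label{coeff}
\sum_{k\le n}|x_k|^2\ge cn^\vartheta,\qquad n\ge1.
\end{equation}
The coordinate projections $P_k$ and their partial sums are uniformly bounded. So for all scalars $m_k,m$ and all $n\ge1$,
\begin{equation}\label{mult}
\Big\|\sum_km_kP_k\Big\|\le C\Big(\sum_{k<n}|m_k|+|m|+\sum_{k\ge n}|m_k-m|\Big).
\end{equation}

Let $s_1=1/2$, $s_{k+1}=s_k^\alpha/2$ and $z_k=s_k^\alpha-is_k$. Then $s_{k+1}\le s_k/2$ and $s_k\le|z_k|\le2s_k$. The operator $A=\sum z_kP_k$ is bounded, $0\in\sigma(A)$, and $T(t)=\sum e^{-tz_k}P_k$.

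Given $t$, let $n$ be the least index with $ts_n^\alpha\le1$. For $k<n$ we have $|e^{-tz_k}|\le\exp(-2^{n-1-k})$. For $k>n$ we have $|e^{-tz_k}-1|\le2ts_k=ts_{k-1}^\alpha\le2^{n+1-k}$. By \eqref{mult} with $m=1$, the semigroup is bounded.

Given $s\ne0$, let $n$ be the least index with $s_n\le|s|/4$. For $k\ge n$,
\[
\big|(is+z_k)^{-1}-(is)^{-1}\big|\le4s_k/s^2,
\]
and these terms sum to at most $2/|s|$. If $s_k\ge2|s|$, then $|is+z_k|^{-1}\le2/s_k$, and these terms also sum to at most $2/|s|$. At most three indices remain, and for them $|is+z_k|^{-1}\le s_k^{-\alpha}\le(4/|s|)^\alpha$. So \eqref{mult} with $m=(is)^{-1}$ gives \eqref{reszero}.

Finally, the intervals $[s_k^{-\alpha}/2,s_k^{-\alpha}]$ lie in $[1,\infty)$ and do not overlap. On the $k$th of them, $\|T(t)Bx\|\ge c\|P_kT(t)Bx\|\ge cs_k|x_k|$. By \eqref{coeff}, $S_x(s_n^{-\alpha})\ge cn^\vartheta$. Since $\log(1/s_{k+1})\le(\alpha+1)\log(1/s_k)$, we have $\log\log\tau\le Cn$ for $s_n^{-\alpha}\le\tau<s_{n+1}^{-\alpha}$. Thus $S_x(\tau)\ge c(\log\log\tau)^\vartheta$ for large $\tau$, and $\vartheta>\theta$.
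\end{proof}

\begin{remark}
Part (b) shows that Theorem \ref{contrf} does not extend to bounded semigroups, whichever measures $\mu_x$ of finite mass one tries to use. Such an extension would make $S_x$ bounded, by the proof of Corollary \ref{contrsq}. Theorem \ref{zero} identifies the best power of $\log\log\tau$ for the class of all bounded semigroups. It does not determine the best power for a prescribed value of $K$.
\end{remark}

\end{document}
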